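\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{\bf Uniqueness of maximizers for the scaling invariant\\
Moser--Trudinger inequality in every dimension $N\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the maximizer of
\[
C_{N,\alpha}:=\sup_{u\in W^{1,N}(\RN),\,\|\nabla u\|_N=1}
\frac1{\|u\|_N^N}\int_{\RN}\Phi_N\big(\alpha|u|^{N'}\big)dx
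\]
is unique up to sign, translation and dilation for every $N\geq3$ and every $\alpha$ for which the supremum is finite. Here $N'=\frac N{N-1}$ and $\Phi_N(t)=\sum_{j\geq N-1}t^j/j!$. We deduce this from the uniqueness of positive radial solutions of the associated $N$-Laplace equation with critical exponential growth. As an application, the maximizing problem under the constraint $\|\nabla u\|_N^a+\|u\|_N^b=1$ has at most one solution, up to sign and translation, for all but countably many $\alpha$.

\bigskip
\noindent
{\it Key words\,:} Moser--Trudinger inequality, maximizing problem, uniqueness, ground state, $N$-Laplacian
\end{abstract}

\section{Introduction and main results}

Let $N\geq2$, $N':=\frac N{N-1}$ and $\alpha_N:=N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}$ is the area of the unit sphere in $\RN$. By the results of Trudinger \cite{T} and Moser \cite{M}, on a bounded domain $\Omega$ the integral of $\exp(\alpha|u|^{N'})$ is bounded over $\{u\in W^{1,N}_0(\Omega):\|\nabla u\|_N=1\}$ exactly when $\alpha\leq\alpha_N$.

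In the whole space one works with $\Phi_N(t):=\sum_{j\geq N-1}t^j/j!$. The scaling invariant form of the inequality, due to Adachi and Tanaka \cite{AT}, says that
\begin{equation}\label{AT}
C_{N,\alpha}:=\sup_{u\in W^{1,N}(\RN),\,\|\nabla u\|_N=1}
\frac1{\|u\|_N^N}\int_{\RN}\Phi_N\big(\alpha|u|^{N'}\big)dx
\end{equation}
is finite if and only if $\alpha<\alpha_N$. A second form involves, for $a,b>0$,
\[
D_{N,\alpha}(a,b):=\sup_{u\in W^{1,N}(\RN),\,\|\nabla u\|_N^a+\|u\|_N^b=1}
\int_{\RN}\Phi_N\big(\alpha|u|^{N'}\big)dx .
\]
It was studied in \cite{LR,R} for $a=b=N$ and in \cite{LLZ} in general.

Much is known about existence. The supremum $C_{N,\alpha}$ is attained for every $\alpha\in(0,\alpha_N)$, see \cite{INW}. For $D_{N,\alpha}(a,b)$, following \cite{DST,I,LR,R}, Ikoma, Ishiwata and Wadade \cite{IIW} found a threshold in $\alpha$ which separates non-existence from existence. These results come from compactness arguments and do not identify the maximizers.

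Uniqueness results are recent. For the Carleson--Chang maximizer \cite{CC} on a ball, uniqueness was proved by Li and Sun \cite{LS} for $N=2$ and by Guo \cite{G} for $N\geq3$. In the whole plane, Cassani, Zhang and Zhu \cite{CZZ} proved it for $C_{2,\alpha}$, using interval arithmetic to cover the full range of $\alpha$. To our knowledge, the problem in $\RN$ with $N\geq3$ has remained open. Our first result solves it.

\begin{thm}\label{thm1}
Let $N\geq3$ and $\alpha\in(0,\alpha_N)$. There is a positive, radial and strictly decreasing function $U_\alpha$ such that the maximizers of $C_{N,\alpha}$ are exactly the functions
\[
\pm U_\alpha\big(r(\,\cdot-x_0)\big),\qquad r>0,\quad x_0\in\RN .
\]
\end{thm}

After a normalization, the Euler--Lagrange equation of \eqref{AT} is
\begin{equation}\label{EL}
-\Delta_Nu+u^{N-1}=\mu\,u^{N'-1}\Phi_N'\big(u^{N'}\big)\ \text{ in }\RN,
\qquad u>0,\qquad u(x)\to0\ \text{ as }|x|\to\infty .
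\end{equation}
The uniqueness criteria of \cite{PS,ST} for quasilinear equations with nonlinearity $f=F'$ ask that $F/f$ be non-decreasing or that $uf'/f$ be non-increasing for large $u$. Both conditions fail for \eqref{EL}. The next theorem makes no assumption on the energy or the Morse index of the solution.

\begin{thm}\label{thm2}
Let $N\geq3$ and $0<\mu<(N-2)!$. Then \eqref{EL} has exactly one radial $C^1$ weak solution. It is a dilation of $\alpha^{1/N'}U_\alpha$ for some $\alpha\in(0,\alpha_N)$.
\end{thm}

The family $(U_\alpha)$ also contains, up to scaling, all maximizers under inhomogeneous constraints.

\begin{thm}\label{thm3}
Let $N\geq3$ and $a,b>0$.

\medskip\noindent
\emph{(i)} Let $\alpha\in(0,\alpha_N]$, let $u$ be a maximizer of $D_{N,\alpha}(a,b)$ and put $\tau:=\|\nabla u\|_N$. Then, up to sign and translation, $u$ is the unique dilation of $\tau U_{\alpha\tau^{N'}}$ which satisfies the constraint.

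\medskip\noindent
\emph{(ii)} For all $\alpha\in(0,\alpha_N]$ outside an at most countable set, $D_{N,\alpha}(a,b)$ has at most one maximizer up to sign and translation.
\end{thm}

\begin{rem}
(i) Together with \cite{CZZ}, Theorem \ref{thm1} settles the uniqueness question for \eqref{AT} in all dimensions. Theorem \ref{thm2} is a radial counterpart, for $N\geq3$, of the uniqueness conjectured in the plane by Majdoub \cite{Ma}.

\medskip\noindent
(ii) We do not determine the exceptional set in Theorem \ref{thm3} (ii). In particular, we do not prove uniqueness for $D_{N,\alpha_N}(N,N)$.
\end{rem}

We close with some comments on the proof. The shooting method goes back to \cite{Co,K}, and the comparison of solutions at equal heights to \cite{PeS}. Our function $J$ below is, up to a positive factor, the Wronskian of $u_r$ and of a solution of the linearized equation, a quantity which is also used in \cite{CZZ}. The main point is to control the sign of $J$, uniformly in $N$ and in the height of the solution. For this we introduce dilation invariant variables in which the Riccati equation for $J$ has explicit supersolutions. The argument is quantitative. It ends with some explicit inequalities in one variable and four explicit integrals, which are collected in Appendix \ref{app}.

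\section{Proof of Theorem \ref{thm2}: uniqueness}\label{sec2}

Throughout, $N\geq3$, $n:=N-1$ and $q:=N'\in(1,\frac32]$. Put $\omega:=1/(n\mu)>1/n!$ and
\[
F(y):=\Phi_N(y^q)-\omega y^N,\qquad f:=F',\qquad
\Psi(y):=yf(y)-NF(y)=q\sum_{j\geq N}\frac{j-n}{j!}\,y^{qj}.
\]
The function $f(y)/y^n$ increases from a negative value to $\infty$. Let $y_1$ be its zero. A dilation turns \eqref{EL} into $-\Delta_Nu=N^nf(u)$.

For a radial solution, $\frac nN|u_r|^N+N^nF(u)$ is non-increasing in $r$, and it is non-negative because $u\to0$. Hence $f(u)>0$ wherever $u_r=0$. It follows that $\gamma:=u(0)>y_1$ and $u_r<0$ for $r>0$. With $t:=-N\log r$, $y(t):=u(r)$, $m:=y'$ and $A:=e^{-t}$, the equation reads $-N(m^n)'=Af(y)$. Taking $y$ as the independent variable, we get
\begin{equation}\label{hod}
\partial_y\log A=-\frac1m,\qquad \partial_y(nm^N)=-Af(y).
\end{equation}
In the variable $\zeta:=e^{-t/n}$ the initial value problem is
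\[
y_\zeta=-n\Big(\frac nN\int_0^1\theta^{n-1}f(y(\theta\zeta))\,d\theta\Big)^{1/n},\qquad y(0)=\gamma .
\]
For each $\gamma>y_1$ the contraction principle gives a unique local solution, which is analytic in $(\zeta,\gamma)$. Thus
\begin{equation}\label{top}
\frac A{(\gamma-y)^n}\ \text{ and }\ \frac m{\gamma-y}\ \text{ are smooth and positive in $(y,\gamma)$ up to $y=\gamma$.}
\end{equation}
We continue the solution of \eqref{hod} downwards as long as $y>0$ and $m>0$. It always passes $y_1$. Let $\cN$ (resp.\ $\cG$) be the set of $\gamma$ for which it exists on $(0,\gamma)$ and $m(0+)>0$ (resp.\ $m(0+)=0$). Radial solutions of \eqref{EL} have $\gamma\in\cG$. For any $\gamma\in\cG$ we have $t\to-\infty$ as $y\to0$, because a bound on $A$ would give $m\leq Cy$. The key step is the following.

\begin{prop}\label{key}
If $\gamma\in\cG$, then $\partial_\gamma m>0>\partial_\gamma A$ at some level $y\in(0,y_1)$.
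\end{prop}

The proof needs several lemmas. The first one concerns only the nonlinearity. Put $v:=y^q$ and $v_1:=y_1^q$, and regard $G:=F-F(y_1)>0$ as a function of $v>v_1$. Define
\[
\Pi:=G_v-G,\qquad V:=\frac{vG_v}G,\qquad \e:=V-v=\frac{v\Pi}G,\qquad k:=\frac{v\Pi_v}\Pi,\qquad d:=V-k .
\]

\begin{lem}\label{lemG}
For $v>v_1$ we have $\e>0$, $vV_v=V-\e d$, $d\geq1$ and $N<V\leq2d+2n-2$. Moreover:

\noindent\emph{(i)} if $\e<d$, then $e^v/G\leq(1-\e/d)^{-1}$;

\noindent\emph{(ii)} if $N\e d\leq V$, then $d\geq\frac32$.
\end{lem}

\begin{proof}
We have $\Pi=\omega(v^n-c_1v^{n-1}-c_2)$ with $c_1,c_2>0$, and $\Pi(v_1)=0$. Hence $\Pi/(v-v_1)$ is a polynomial with positive coefficients, and
\[
k=n+\frac{c_1v^{n-1}+nc_2}{v^n-c_1v^{n-1}-c_2}\ \text{ is decreasing},\qquad n<k\leq n-1+\frac v{v-v_1}.
\]
Also $G_{vvv}=G+\Pi+\Pi_v+\Pi_{vv}>0$ and $G(v_1)=G_v(v_1)=0$, so that $V\geq2v/(v-v_1)$. This gives $V\leq2d+2n-2$.

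Differentiation gives $v\e_v=(1-d)\e$, and hence $vV_v=V-\e d$. Since $(e^{-v}G)_v=e^{-v}\Pi$,
\[
\frac1\e=\int_0^1\phi\,d\theta,\qquad
\phi:=e^{v(1-\theta)}\frac{\Pi(\theta v)_+}{\Pi(v)}\leq e^{v(1-\theta)}\theta^k .
\]
As $k$ decreases, $\Pi(\theta v)_+/\Pi(v)$ is non-decreasing in $v$. Therefore
\begin{equation}\label{dlow}
d-1\geq v\e\int_0^1(1-\theta)\phi\,d\theta\geq\frac v{2\e\max\phi}.
\end{equation}
In particular $d\geq1$ and $V>N$.

For (i), note that $v-k=d-\e>0$ and $\Pi(z)\leq\Pi(v)e^{k(z-v)/v}$ for $z\geq v$. Thus $e^v-G=\int_v^\infty e^{v-z}\Pi(z)\,dz\leq G\e/(d-\e)$.

For (ii), suppose $d<\frac32$. Then $v<k+\frac32$, and $k>2$ gives $\max\phi\leq e^{3/2}(4/7)^2<\frac32$. Since $v/\e\geq Nd-1\geq2$, \eqref{dlow} yields $d\geq\frac53$, a contradiction.
\end{proof}

From now on we fix $\gamma\in\cG$. For $t\in\R$ put
\[
T:=\frac ym,\qquad U:=-\frac{m'}m=\frac{Af}{Nnm^n},\qquad \kappa:=\frac{A\Psi'(y)}{Nnm^n}>0 .
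\]
Then
\begin{equation}\label{TU}
T'=1+UT,\qquad (UT)'=U(NT'-T)+\kappa .
\end{equation}
On $[y_1,\gamma)$ we use the variables
\begin{gather*}
Z:=nm^N+AG,\qquad \ell:=\log\frac ZA,\qquad X:=\frac{AG}{nm^N},\qquad P:=\frac T{1+X},\\
w:=NX,\qquad x:=\frac PN,\qquad Y:=P-V,\qquad \sigma:=\frac Yx,
\end{gather*}
the last two for $y>y_1$. We have $Z'=-AG$, $\ell'=1/(1+X)$ and $nUT=XV$. Writing a dot for $d/d\ell$, we obtain
\begin{equation}\label{sys}
\dot Z=-XZ,\quad \dot X=\frac{X(1+X)(1-\sigma)}n,\quad \dot P=1+XY,\quad
\dot v=\frac{qv}P,\quad \dot V=\frac qP(V-\e d).
\end{equation}
As $y\to\gamma$, $\ell$ has a finite limit, $X\to\infty$, $U\to1/n$ and $Y\to0$. As $y\to y_1$, $X\to0$, $XY\to0$ and $Y\to-\infty$. Note that $x>1$ wherever $Y\geq0$. We also define
\begin{equation}\label{defh}
h:=\int_0^1\frac{\theta^n\,d\theta}{1+X-\theta}=\int_0^N\frac{(1-z/N)^{n}}{w+z}\,dz,
\qquad s:=\frac hx .
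\end{equation}
Then $wh<1$ and $X(1+X)\,dh/dX=nXh-1$, so that
\begin{equation}\label{hdot}
\dot h=(1-\sigma)\Big(Xh-\frac1n\Big),\qquad
\rho:=-P\dot s=(1-\sigma)(q-wh)+s+\sigma Xh .
\end{equation}

\begin{lem}\label{apriori}
On $(y_1,\gamma)$ we have $Y\leq h$, $\rho>0$, $P>v$ and $P\geq n$, and $v/P$ is increasing.
\end{lem}

\begin{proof}
By \eqref{sys}, $\dot Y\geq XY-(1-\sigma)/n$. Hence $\dot Y-\dot h\geq X(Y-h)+\sigma Xh$. If $Y-h$ were positive at some point, it would increase from there on, whereas it tends to $0$ as $y\to\gamma$. So $Y\leq h$ and $\sigma\leq s$.

The inequality $\rho>0$ follows from $wh<1$ when $\sigma\leq1$. When $\sigma>1$ we have $\rho\geq(N-\sigma)/n=qV/P>0$. The derivative of $v/P$ is $vP^{-2}(\frac1n-XY)>0$, and its limit at $\gamma$ is $v/V<1$.

Next let $z:=T'/T$. By \eqref{TU}, $Tz'=Tz(nz-1)+1-Nz+\kappa$. Since $y\Psi''\geq n\Psi'$, we also have $\kappa'\geq(nz-1)\kappa$. At a critical point with $z>1/n$ this gives $Tz''=Tz^2(nz-1)+\kappa'>0$, so $z$ has no local maximum above $1/n$. Moreover $z\to1/n$ as $t\to\infty$. We cannot have $z>1/n$ on a neighbourhood of $-\infty$: otherwise $T\leq Ce^{t/n}$, $|UT|\leq CAT^N\to0$ and $T'\to1$ as $t\to-\infty$, contrary to $T>0$. Therefore $z\leq1/n$ everywhere. This means $P(1+X)\geq n+XV$, and so $P\geq n$.
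\end{proof}

We distinguish three cases:
\[
\text{I: }\ \sup Y\leq1.7,\qquad \text{II: }\ 1.7<\sup Y\leq2.5,\qquad \text{III: }\ \sup Y>2.5 .
\]
Put $Y_*:=1.7$ in Case II and $Y_*:=2.5$ in Case III. In these two cases $y_*$ is the largest level at which $Y=Y_*$, and $\e_*,d_*,x_*,\dots$ are the values there.

\begin{lem}\label{cross}
In Cases II and III the following hold.

\noindent\emph{(i)} $N\e_*d_*\leq V_*-nY_*$. In particular $v_*\geq nY_*$ and $x_*\geq Y_*$.

\noindent\emph{(ii)} $h\geq\min\{Y_*,x\}$ and $1+X\leq q$ on $(y_1,y_*]$.

\noindent\emph{(iii)} There is $y_0$ such that $Y<0$ on $(y_1,y_0)$ and $Y>0$ on $(y_0,y_*]$.
\end{lem}

\begin{proof}
By \eqref{sys}, at any point where $Y\geq0$ and $\dot Y\leq0$ we have
\begin{equation}\label{ed}
N\e d\leq V-nY .
\end{equation}
This gives (i).

If $s\geq1$, then $h\geq x$. If $s<1$ at a level $y\leq y_*$, then $\sigma\leq s<1$ on $[y,y_*]$. So $h$ decreases there, and $h(y)\geq h_*\geq Y_*$. Since $x\geq1/q$, we also get $w<1/h\leq q$, that is, $X\leq1/n$. This proves (ii).

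For (iii) it suffices to exclude a level $y<y_*$ with $Y=0$ and $\dot Y\leq0$. At such a level \eqref{ed} and Lemma \ref{lemG} give $d\geq\frac32$ and
\[
\e\leq\frac V{Nd}\leq\frac{2d+2n-2}{Nd}<\frac43 .
\]
The decreasing function $\tilde\sigma:=N(1-v/P)\geq\sigma$ equals $N\e/V\leq\frac23$ there. So on $[y,y_*]$ we have $\tilde\sigma\leq\frac23$ and $h\geq Y_*$. Claim 1 of the appendix then gives $nXY\leq wh<0.3$. Hence the derivative of $P-v$, which is $XY-(1-\tilde\sigma)/n$, is negative on $[y,y_*]$. At the level $y$ this gives $\e=P-v\geq Y_*>\frac43$, a contradiction.
\end{proof}

In Case I we set $y_0:=y_1$. We now turn to the linearized equation. Put
\[
\eta:=-\partial_\gamma\log A,\qquad \varphi:=-\partial_\gamma\log m,\qquad J:=\frac{\eta-N\varphi}{1+X},
\]
where the derivatives are taken at fixed $y$. From \eqref{hod},
\begin{equation}\label{lin}
\eta'=\varphi,\qquad \varphi'=-U(\eta-N\varphi).
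\end{equation}
With $W:=XY/P=X\sigma/N$, it follows from \eqref{sys} and \eqref{lin} that on $[y_1,\gamma)$
\begin{equation}\label{J}
\dot J=\varphi+XJ,\qquad \ddot J-X\dot J+(1+X)WJ=0 .
\end{equation}
By \eqref{top} and $n\geq2$, the function $J$ has a positive limit and $Z\dot J\to0$ as $y\to\gamma$.

Define $\cC$ on $[0,\infty)$ by $\cC(0)=0$ and
\[
\cC'(s):=\frac{0.47\,n}{N-s}\ \ (s<1),\qquad
\cC'(s):=\frac{0.6}{(3-s)s^2}\ \ (1<s<2),\qquad
\cC'(s):=\frac{3.1}{q^{3/2}s^4}\ \ (s>2).
\]
Let $c_0:=0$, $0.475$ and $\cC(\infty)$ in Cases I, II and III respectively. Note that
\begin{equation}\label{Cinf}
\cC(\infty)\leq0.47\,n\log q+0.1925+0.1292\,q^{-3/2}<0.8 .
\end{equation}

\begin{lem}\label{inner}
At $y_0$ we have $J>0$ and $\dot J\leq J/(P-Nc_0)$.
\end{lem}

\begin{proof}
On $(y_0,\gamma)$ put $K:=1/(P-Nc)$ and $\Gamma:=K-X\beta/q$, where
\begin{align*}
&\text{Case I:}&&c:=0,&&\beta:=\sigma_+;\\
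&\text{Case II:}&&c:=0.475,&&\beta:=\sigma_++\sigma_+^2;\\
&\text{Case III:}&&c:=\cC(s),&&\beta:=\begin{cases}\sigma_++\sigma_+^2&\text{if }s<1,\\
\min\{\sigma_++\sigma_+^2,\ \frac32(2-s)_+\}&\text{if }s\geq1.\end{cases}
\end{align*}
In all cases $\dot c\leq0$. By \eqref{sys}, the quantity $\cR:=\dot\Gamma+\Gamma^2-X\Gamma+(1+X)W$ equals
\begin{equation}\label{R}
\cR=K^2(N\dot c-XY)+\frac{X(1+X)}N\big(\sigma-(1-\sigma)\beta\big)-\frac Xq\dot\beta
-XK\Big(1+\frac{2\beta}q\Big)+X^2\frac\beta q\Big(1+\frac\beta q\Big).
\end{equation}

We claim that $P>Nc$ and that $\cR\leq0$ almost everywhere. Where $\sigma>0$ we have $P>N$, and $\cR\leq0$ is Claim 2 of the appendix. Where $\sigma\leq0$ we have $\beta=0$, and $\cR\leq0$ holds as soon as $P-Nc\geq\sqrt P$. In Case I this follows from $P\geq n$. In Cases II and III such points lie above $y_*$, so it follows from $P>v_*\geq nY_*$.

The function $\Gamma$ is bounded, because $XY<1/N$. It is locally Lipschitz, except for a possible downward jump (as $\ell$ increases) at $s=1$. By \eqref{J}, $D:=Z(\Gamma J-\dot J)$ satisfies $\dot D+\Gamma D=ZJ\cR$, and $D\to0$ as $y\to\gamma$. Going down from $\gamma$, we thus have $D\geq0$, that is, $\dot J\leq\Gamma J$, as long as $J>0$. This inequality prevents $J$ from vanishing on $[y_0,\gamma)$. Finally $\beta\to0$ as $y\to y_0$, and $c\leq c_0$.
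\end{proof}

In Cases II and III we have to carry this estimate from $y_0$ down to $y_1$. Put $p:=P/y$ and $I:=\ell-P$, so that $\dot p=Wp$ and $\dot I=-PW$. We also put
\begin{gather*}
\delta:=\frac{N+1/4}{N+1},\qquad \lambda(z):=1-\min\{1,(z-1)_+\}^3,\qquad
E(S):=\sup_{z\geq S}\Big(\frac zS\Big)^ne^{-z},\\
p[z]:=\Big(\frac{N^Nz}{n^n}\Big)^{1/N},\qquad p_0:=0.9\,p[Y_*+\e_*].
\end{gather*}
Thus $E(S)=e^{-S}$ for $S\geq n$, and $E(S)=(n/eS)^n$ for $S\leq n$. For $y\in[y_1,y_*]$ define
\[
\cT:=e^{-I}\int_0^y\lambda\Big(\frac{p_0z}N\Big)E(pz)\Psi'(z)\,dz,
\]
where $I$ and $p$ are evaluated at $y$. Claims 3 and 4 of the appendix state that
\begin{equation}\label{budget}
p\geq p_0\ \text{ on }[y_1,y_*],\qquad Nc_0+\delta+\cT(y_*)<N .
\end{equation}

\begin{lem}\label{middle}
At the level $y_1$ one of the following holds:

\noindent\emph{(a)} $\varphi\leq0<\eta-N\varphi$;

\noindent\emph{(b)} $\varphi>0$ and $\eta/\varphi\geq T+N$;

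\noindent\emph{(c)} we are in Case II or III, $\varphi>0$ and $\eta/\varphi>T+\delta+\cT$.
\end{lem}

\begin{proof}
At $y_1$ we have $P=T$, $J=\eta-N\varphi$ and $\dot J=\varphi$. So in Case I, Lemma \ref{inner} gives (a) or (b).

Consider the other cases. Since $-SE'(S)/E(S)=\max\{S,n\}$,
\[
\dot\cT=W(P-\nu)\cT+\lambda\Big(\frac{p_0y}N\Big)\frac{e^{-\ell}y\Psi'(y)}P
\qquad\text{for some }\nu=\nu(y)\in[n,P].
\]
In particular $\cT(y_0)\leq\cT(y_*)$. We have $y\Psi'\geq qN\Psi\geq q^2NG(V-n)$ and $Ge^{-\ell}=X/(1+X)\geq X/q$. On $[y_1,y_0]$, where $W\leq0$ and $V-n\geq|Y|$, it follows that
\begin{equation}\label{Tdot}
\dot\cT\geq|W|\big\{qN\lambda(x)-(P-n)\cT\big\}.
\end{equation}

If $\dot J\leq0<J$ at some point of $[y_1,y_0]$, then by \eqref{J} this persists down to $y_1$, and (a) holds. So assume $\dot J(y_0)>0$. While $\dot J>0$, the quotient $\Theta:=J/\dot J$ solves
\[
\dot\Theta=1-X\Theta+(1+X)W\Theta^2 .
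\]
By \eqref{budget} and Lemma \ref{inner} there is $\delta'\in(\delta,1)$ such that $\Theta_0:=P-N+\delta'+\cT\leq\Theta$ at $y_0$. We claim that $\dot\Theta_0\geq1-X\Theta_0+(1+X)W\Theta_0^2$.

First, $X\Theta_0\geq-|W|$. Indeed, if $\Theta_0<0$, then $|\Theta_0|\leq1-\delta$, $P<N-\delta$ and $|Y|>\delta$, while $N(1-\delta)<\delta$. Next, put $L:=P-n\geq0$. Then $qN\lambda(x)\geq N+q-\frac12(L-1)^2$, and hence
\[
P+1+L\cT-qN\lambda(x)\leq\tfrac12(L+\cT)^2-\tfrac12=\tfrac12(\Theta_0+1-\delta')^2-\tfrac12\leq\Theta_0^2 .
\]
Together with \eqref{Tdot} and $\dot P=1-P|W|$, these two facts prove the claim.

Thus $\Theta\geq\Theta_0$ below $y_0$ as long as $\dot J>0$. If $\dot J$ reaches zero, then $J>0$ there and (a) holds. Otherwise we obtain (c), since $\eta/\varphi=N+\Theta$ at $y_1$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
Let $y(t_1)=y_1$. For $t<t_1$ we have $U<0$. Suppose that $\varphi\leq0<\eta-N\varphi$ at some $t_2\leq t_1$. By \eqref{lin} this persists for $t<t_2$, and $\varphi'>0$ there. So $\varphi<0$ and $\eta\to+\infty$ as $t\to-\infty$, which is the assertion.

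It remains to treat (b) and (c) of Lemma \ref{middle}. Let $(t_2,t_1]$ be the maximal interval on which $\varphi>0$. There $\Omega:=\eta/\varphi$ satisfies
\[
\Omega'=1-\frac BT\,\Omega(\Omega-N),\qquad B:=-UT\geq0 .
\]
We show that
\begin{equation}\label{grow}
\Omega\geq c_1e^{-t}\quad\text{on }(t_2,t_1]\quad\text{for some }c_1>0 .
\end{equation}
We use the weight $\chi:=me^{t-T}$, which satisfies $\chi'=\frac BT(T+1)\chi$ and $\chi\leq m(t_1)e^t$.

In case (b) put $R:=\Omega-T-N$. Then $R'=-\frac BT\{\Omega(\Omega-N)-T\}$, and the expression in braces exceeds $(T+1)R$ when $R\geq0$. So $\chi R$ is positive and decreasing on $(t_2,t_1)$, and \eqref{grow} follows.

In case (c) put $R:=\Omega-T-N\lambda B-\delta$ with $\lambda=\lambda(T/N)$. From \eqref{TU},
\[
R'=-\frac BT\,Q+N\lambda\kappa,\qquad
Q:=(\Omega-N)^2+N(R+\delta)-T+N(1-\lambda)(T-N)+\lambda'T(1-B).
\]
We check that $Q\geq(T+1)R$ when $R\geq0$. If $T\leq N$, then $(\Omega-N)^2\geq\Omega-N-\frac14$ gives $Q\geq(N+1)R$. If $T\geq N$, then $\Omega-N\geq T-N+\delta+R$, and so
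\[
Q-(T+1)R\geq(T-N+\delta)^2+N\delta-T+N(1-\lambda)(T-N)+\lambda'T .
\]
The right side is positive for $T>2N$. For $T=N(1+\theta)$ with $0\leq\theta\leq1$, we use $\delta^2+N\delta\geq N$ and $\delta\geq\frac{13}{16}$ to bound it from below by
\[
N\big\{N\theta^2(1+\theta^2)+(2\delta-1)\theta-3\theta^2(1+\theta)\big\}
\geq N\theta\big\{\tfrac58-3\theta^2(1-\theta)\big\}\geq0 .
\]

Hence $(\chi R)'\leq N\lambda\kappa\chi$ while $R\geq0$. Let $I$ and $p=1/m(t_1)$ be evaluated at $y_1$. For $t\leq t_1$ we have $T\geq py\geq p_0y$, and therefore
\[
\frac{N\lambda\kappa\chi}{\chi(t_1)}\,dt
=\lambda\Big(\frac TN\Big)e^{-I}\Big(\frac T{py}\Big)^ne^{-T}\Psi'(y)\,dy
\leq e^{-I}\lambda\Big(\frac{p_0y}N\Big)E(py)\Psi'(y)\,dy .
\]
Integrating, we get $\chi R\geq\chi(t_1)\{R(t_1)-\cT(y_1)\}>0$. This proves \eqref{grow}.

If $t_2=-\infty$, then $(1/\Omega)'\geq-\Omega^{-2}+\frac12|U|$ near $-\infty$. This contradicts \eqref{grow}, because $m\to0$ gives $\int_{-\infty}^{t_1}|U|\,dt=\infty$. So $t_2$ is finite and $\varphi(t_2)=0<\eta(t_2)$. The first paragraph of the proof now applies.
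\end{proof}

\begin{proof}[\bf Proof of the uniqueness in Theorem \ref{thm2}]
Suppose that two solutions of \eqref{hod} satisfy $m_2>m_1$ and $A_2<A_1$ at a level below $y_1$. Since $f<0$ there, both inequalities persist and $m_2^N-m_1^N$ increases as $y$ decreases, as long as the first solution exists. By Proposition \ref{key}, every $\gamma\in\cG$ therefore has a punctured right neighbourhood contained in $\cN$ and a punctured left neighbourhood disjoint from $\cN$.

The set $\cN$ is open by continuous dependence. For $\gamma\in\cN$ we have $nm^N\geq\int_0^yA|f|\geq A|F|$ on $(0,y_1]$. This inequality passes to limits and keeps $m$ positive, so the closure of $\cN$ in $(y_1,\infty)$ lies in $\cN\cup\cG$.

Suppose that $\gamma_1<\gamma_2$ both belong to $\cG$, and let $(\gamma_1,\bar\gamma)$ be the component of $\cN$ starting at $\gamma_1$. Then $\bar\gamma\leq\gamma_2$ and $\bar\gamma\in\cG$, although the points just to its left lie in $\cN$. This contradiction shows that $\cG$ has at most one element.
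\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}\label{sec3}

We first relate the maximizers to \eqref{EL}. In the plane this correspondence is due to Hashizume \cite{H}.

\begin{prop}\label{corr}
Let $u\geq0$ be a radial maximizer of $C_{N,\alpha}$. Then $\omega(\alpha):=C_{N,\alpha}/\alpha^n>1/n!$, and a dilation of $\alpha^{1/q}u$ solves \eqref{EL} with $\mu=1/(n\omega(\alpha))$. The function $\omega$ maps $(0,\alpha_N)$ onto $(1/n!,\infty)$.
\end{prop}

\begin{proof}
Take $\omega=\omega(\alpha)$ in the definition of $F$, and put $\tilde u:=\alpha^{1/q}u$. Then $\int F(|z|)\,dx\leq0$ whenever $\|\nabla z\|_N=\alpha^{1/q}$, with equality for $z=\tilde u$. Hence $-\Lambda\Delta_N\tilde u=f(\tilde u)$ for some $\Lambda\in\R$. Testing with $\tilde u$ gives $\Lambda\|\nabla\tilde u\|_N^N=\int\Psi(\tilde u)\,dx>0$.

By Trudinger's inequality, $f(\tilde u)$ is locally integrable to every power. Integrating the radial equation, we see that $\tilde u$ is bounded and of class $C^1$. It tends to $0$ at infinity, being a radial $W^{1,N}$ function. It is positive by the strong maximum principle \cite{V}, since $f(y)\geq-N\omega y^n$.

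Finally,
\[
\omega(\alpha)=\frac1{n!}+\sup_{\|\nabla u\|_N=1}\ \sum_{j\geq N}\frac{\alpha^{j-n}}{j!}\frac{\|u\|_{qj}^{qj}}{\|u\|_N^N}.
\]
This function is convex and finite on $[0,\alpha_N)$, equals $1/n!$ only at $0$, and is lower semicontinuous on $[0,\alpha_N]$. So it is continuous on $[0,\alpha_N)$, and it tends to $\infty$ at $\alpha_N$ because $C_{N,\alpha_N}=\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1} and end of the proof of Theorem \ref{thm2}]
A maximizer $u$ exists by \cite{INW}. Let $u^*$ be the Schwarz rearrangement of $|u|$. If $\|\nabla u^*\|_N<1$, then $u^*/\|\nabla u^*\|_N$ gives a strictly larger quotient in \eqref{AT}. Hence $\|\nabla u^*\|_N=1$ and $u^*$ is a maximizer. By Proposition \ref{corr} and Section \ref{sec2}, $u^*$ is a dilation of a positive function $U_\alpha$ which depends only on $N$ and $\alpha$, and $\nabla u^*\neq0$ away from the origin.

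The theorem of Brothers and Ziemer \cite{BZ} says that, if equality holds in the P\'olya--Szeg\H o inequality and the critical set of the rearrangement is null, then the function is a translate of its rearrangement. So $|u|$ is a translate of $u^*$. The function $u/|u|$ then lies in $W^{1,N}_{\rm loc}(\RN)$ and takes only the values $\pm1$, so it is constant. This proves Theorem \ref{thm1}. The remaining assertions of Theorem \ref{thm2} follow from the surjectivity in Proposition \ref{corr}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
(i) We use the scaling argument of \cite{LLZ}. If $u$ satisfies the constraint and $\tau=\|\nabla u\|_N\in(0,1)$, then
\begin{equation}\label{DC}
\int_{\RN}\Phi_N(\alpha|u|^q)\,dx\leq\frac{(1-\tau^a)^{N/b}}{\tau^N}\,C_{N,\alpha\tau^q},
\end{equation}
with equality if and only if $u/\tau$ is a maximizer of $C_{N,\alpha\tau^q}$. For each $\tau$, exactly one dilation of $\tau U_{\alpha\tau^q}$ satisfies the constraint. So a maximizer of $D_{N,\alpha}(a,b)$ gives equality in \eqref{DC}, and its $\tau$ maximizes the right side. Theorem \ref{thm1} now gives (i).

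(ii) With $\xi:=\log(\alpha\tau^q)$, the logarithm of the right side of \eqref{DC} is
\[
n\log\alpha+\log\omega(e^\xi)+g(\xi-\log\alpha),\qquad g(z):=\frac Nb\log(1-e^{az/q})\quad(z<0).
\]
Let $\xi_1,\xi_2$ be maximum points for $\alpha_1<\alpha_2$. If $\xi_1>\xi_2$, adding the two maximality inequalities contradicts the strict concavity of $g$. Hence $\xi_1\leq\xi_2$. Each $\alpha$ with two maximum points thus determines an open interval between them, and these intervals are pairwise disjoint. There are at most countably many of them.
\end{proof}

\appendix
\section{Proofs of the numerical inequalities}\label{app}

The second integral in \eqref{defh} is the mean of $1/(w+z)$ for a distribution with tail $(1-z/N)_+^N$, and this tail increases with $N$. Comparing with $N=3$ and $N=1$, we find
\[
h\leq H(w):=\Big(1+\frac w3\Big)^2\log\Big(1+\frac3w\Big)-\frac32-\frac w3\leq\log\Big(1+\frac1w\Big).
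\]
Let $\bar w$ be the inverse of the decreasing function $H$. Then $w\leq\bar w(h)$, and $w\leq\bar w(Y)$ when $Y>0$.

\medskip\noindent
{\bf Claim 1:} {\sl The functions $z\bar w(z)$ and $e^z\bar w(z)$ decrease, $\bar w(z)\leq1/(e^z-1)$, $z^2\bar w(z)\leq0.65$, and
\[
\bar w(1.5)<0.227,\quad \bar w(1.7)<0.1725,\quad \bar w(2.5)<0.0651,\quad \bar w(3)<0.0373 .
\]
In particular $\bar w(z)\leq0.75e^{-z}$ for $z\geq3$. Moreover,
\begin{equation}\label{num}
z+z\bar w\leq2\ \ (z\leq1.7),\qquad z-2+2z\bar w\leq0.826\ \ (z\leq2.5),\qquad
z^2\bar w\,(z-2+2z\bar w)\leq0.47\ \ (z>0).
\end{equation}}

The function $wH(w)$ increases by its integral form, and $\bar w'=-\bar w(1+\bar w/3)/(1-\frac23z\bar w)<-\bar w$. The four values follow by evaluating $H$.

For $z\leq1.5$, \eqref{num} follows from $\bar w\leq1/(e^z-1)$. For $z\geq1.5$ the formula for $\bar w'$ shows that $z+z\bar w$ and $z+2z\bar w$ increase. This gives the first two inequalities, and the third for $z\leq1.7$. On $[1.7,2.5]$ we have $\bar w\leq0.945e^{-z}$, so the third expression is at most $0.512\cdot0.826$. On $[2.5,3]$ and on $[3,\infty)$ we replace $\bar w$ by $0.794e^{-z}$ and by $0.75e^{-z}$. The resulting functions are at most $0.441$ and $0.468$, with maxima at $z=3$ and near $z=3.8$ respectively.

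\medskip\noindent
{\bf Claim 2:} {\sl In Lemma \ref{inner}, $\cR\leq0$ almost everywhere on $\{\sigma>0\}$.}

\smallskip
By \eqref{sys}, $-\dot\sigma\leq(N-\sigma)(\frac1n-XY)/P$. We insert this in \eqref{R}. In Case I we get $\cR\leq\frac{X\sigma}P(Y+wY-2)$, which is non-positive by \eqref{num}. Where $\beta=\sigma+\sigma^2$ we get
\begin{equation}\label{R2}
\cR\leq NK^2\dot c+\frac XP\Big\{\sigma^2\cY-NKc\Big(1+2\sigma+\frac{2\sigma^2}q\Big)\Big\},\qquad
\cY:=Y-2+wY\Big(2+\frac\sigma{q^2}\Big).
\end{equation}

In Case II we thus need $(Y-c\sigma)\cY\leq c(\sigma^{-1}+2+2\sigma/q)$ with $c=0.475$. The left side is at most $0.826(2.5-c\sigma)+0.65\sigma/q^2$. Since $0.95/q-0.65/q^2\geq0.3$, it suffices that $1.115\leq0.475/\sigma+0.692\sigma$. This holds, as the right side is at least $1.14$.

In Case III we have $\dot c=-\cC'\rho/P$. Where $\beta=\sigma+\sigma^2$, by \eqref{R2} and $K\geq1/P$ it suffices that
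\begin{equation}\label{need1}
\cC'\rho\geq wY^2\cY-wh\,\frac cs\,(1+2\sigma).
\end{equation}

\smallskip\noindent
{\it Step 1: $s<1$.} By \eqref{hdot}, $\rho\geq\frac{N-s}n-(1-s)wh$, so $\cC'\rho\geq0.47(1-wh/q)$. Also $c/s\geq0.47/q$, and $wY^2\cY\leq0.47+0.65\,\sigma wh/q^2$ by Claim 1. These give \eqref{need1}.

\smallskip\noindent
{\it Step 2: $1<s<2$ and $\beta=\sigma+\sigma^2$.} Here $\sigma\leq0.823$, so $Y\leq0.823h$ and $wY^2\cY\leq0.558(0.47+0.65\,\sigma wh)$. Since $c/s\geq0.19$, the right side of \eqref{need1} is at most $0.263$. On the other hand $\rho\geq s$, so $\cC'\rho\geq0.266$.

\smallskip
In the remaining steps we use $\rho\geq(N-\sigma)/n$, which follows from \eqref{hdot} when $s\geq1$. We put $\xi:=sc$ and $\theta:=1-\xi/h=1-c/x\in(0,1)$, and we note that $h>s$.

\smallskip\noindent
{\it Step 3: $1<s<2$ and $\beta=\frac32(2-s)$.} Here $\dot\beta=3\rho/(2P)$ and $s^2\cC'\rho\geq0.3$. Put
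\[
A_0:=1+\frac{\beta(s-1)}s\in[1,1.258],\qquad A_1:=\frac{A_0}3+\frac{\beta(1+\beta)}s\leq4.2 .
\]
Multiply \eqref{R} by $s^2P/(NK^2)$ and use $\sigma\leq s$. We see that it suffices to prove $wh(h-\xi)M\leq0.3$, where
\[
M:=\theta h(A_0+wA_1)-\Big\{\frac32\Big(1-\frac\sigma N\Big)\theta+\frac\sigma{N\theta}\Big\}-(5-2s).
\]
The expression in braces is affine in $\sigma/N\in[0,\frac23]$, and at both endpoints it is at least $\min\{\frac32\theta,\frac98\}$. Let
\[
g:=(3-\xi)(A_0+0.0375A_1)-\min\Big\{\frac{3-\xi}2,\frac98\Big\}-5+2s .
\]
This decreases in $\xi$, and $\xi\geq0.19s(1+s)$ because $\cC$ is concave on $[1,2]$. With this value of $\xi$, $g$ is a piecewise rational function of $s$ whose maximum on $[1,2]$ is $g(2)<-0.04$. So $g\leq0$.

If $h\geq3$, then $w(h-\xi)\leq0.0375(3-\xi)$, and hence $M\leq A_0(h-3)+g$. Thus
\[
wh(h-\xi)M\leq0.75\cdot1.258\cdot\max_{z\geq3}z(z-0.38)(z-3)e^{-z}\leq0.75\cdot1.258\cdot0.315<0.3 .
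\]
If $1\leq h\leq3$, the convexity of $z/(e^z-1)$ gives $h(A_0+wA_1)\leq3A_0+0.16A_1$. Since $\theta\leq1-\xi/3$, we get $M\leq g+0.0475A_1\leq0.2$, and $wh^2\leq0.65$ finishes this step.

\smallskip\noindent
{\it Step 4: $s>2$.} Here $\beta=0$, $\xi\geq0.573s$, $wh\leq0.4$ and $\rho\geq qV/P\geq q/x$. By \eqref{R} we need
\[
\cC'\rho\geq wx\Big\{\sigma\Big((x-c)^2(1+X)-\frac xN\Big)-(x-c)\Big\}.
\]
When the right side is positive, it increases if $\sigma$ is replaced by $s$. So it suffices that
\begin{equation}\label{need4}
s\,wh^2(h-\xi)\Big(h-\xi-1-\frac{1.6}N\Big)_+\leq3.1\,q^{-1/2}.
\end{equation}
For $h\leq3$ the left side is at most $0.65\,s(3-0.573s)(2-0.573s)_+<2.1$. For $h\geq3$ we apply $z\leq5e^{z/5-1}$ to the factors $h$, $h$ and $h-\xi$, and $z\leq\frac52e^{2z/5-1}$ to the last factor. The left side is then at most
\[
0.75\cdot312.5\,e^{-4.4}\,se^{-0.3438s}e^{-0.64/N}\leq3.08\,e^{-0.64/N}.
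\]
Since $\log q\leq1.28/N$, this proves \eqref{need4} and Claim 2.

\medskip
For the last two claims, Lemmas \ref{lemG} and \ref{cross} give $N\e_*\leq2-\{2-n(2-Y_*)\}/d_*$ and $d_*\geq1$. This implies the bounds in the third column of the following table. In particular $\e_*\leq\frac23$ for $N=3$, and $\e_*\leq\frac12$ for $N\geq4$. The last two columns are explained in the proof of Claim 4.
\[
\begin{array}{c|c|c|c|c}
&Y_*&\text{bound on }1/d_*&\text{bound on }\Lambda&\text{bound on }\tau\\\hline
N=3&1.7&\min\{1,(2-3\e_*)/1.4\}&1.42&0.29\\
N=3&2.5&(2-3\e_*)/3&1.38&0.11\\
N\geq4&1.7&\min\{1,2.5-5\e_*\}&1.64&0.275\\
N\geq4&2.5&(2-4\e_*)/3&1.38&0.12
\end{array}
\]

\noindent
{\bf Claim 3:} {\sl $p_*\geq p[Y_*+\e_*]$, and $p\geq p_0$ on $[y_1,y_*]$.}

\smallskip
Let $\theta:=(Y_*+\e_*)/x_*$, so that $v_*=x_*(N-\theta)$. Since $p^N=P^N/v^n$,
\[
N\log\frac{p_*}{p[Y_*+\e_*]}=-\log\theta-n\log\frac{N-\theta}n\geq\theta-1-\log\theta\geq0 .
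\]
The minimum of $p$ on $[y_1,y_*]$ is attained at $y_0$. On $[y_0,y_*]$ we have $x>1$ and $\dot P\geq1$, so $N\,d\log p\leq wY\,dx/x$. By Lemma \ref{cross} (ii), $wY\leq\vartheta:=Y_*\bar w(Y_*)$ for $x\geq Y_*$, and $wY\leq\bar w(x)\min\{x,N(x-1)\}$ for $x\leq Y_*$. Integrating and then maximizing over $\theta$, we obtain
\[
N\log\frac{p[Y_*+\e_*]}{p(y_0)}\leq\int_1^{Y_*}\bar w(x)\min\Big\{1,N-\frac Nx\Big\}dx
+\vartheta\log\Big(1+\frac{\e_*}{Y_*}\Big)+\big\{\vartheta+(1-\vartheta)\log(1-\vartheta)\big\}.
\]
In the integral we use $\bar w\leq1/(e^x-1)$ up to $1.7$, and $\bar w\leq0.945e^{-x}$ beyond. For the four rows of the table, the three terms are then at most
\[
0.157+0.098+0.049,\quad 0.252+0.039+0.015,\quad 0.258+0.076+0.049,\quad 0.353+0.030+0.015 .
\]
Each sum is less than $N\log\frac{10}9$, which proves the claim.

\medskip\noindent
{\bf Claim 4:} {\sl $Nc_0+\delta+\cT(y_*)<N$.}

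\smallskip
At $y_*$ we have $e^{-I}=\frac X{1+X}e^{Y_*+\e_*}e^v/G$, and we estimate $e^v/G$ by Lemma \ref{lemG} (i). In $\cT(y_*)$ we extend the integral to $(0,\infty)$ and replace $p_*$ by $p[Y_*+\e_*]$. All powers in $\Psi$ are at least $qN$. So, by a change of variables, the resulting integral is at most $(1+\e_*/Y_*)^{-q}$ times the same integral with $p[Y_*]$ in place of $p[Y_*+\e_*]$. Writing $z^q=n\nu$, we arrive at
\begin{equation}\label{tail}
\frac{\cT(y_*)}N\leq\frac{n\bar w(Y_*)e^{Y_*}}{N+\bar w(Y_*)}\,\Lambda\,\tau,\qquad
\Lambda:=\frac{e^{\e_*}}{(1-\e_*/d_*)(1+\e_*/Y_*)^q},
\end{equation}
where
\[
\tau:=\int_0^\infty\lambda(0.9x_\nu)E(Nx_\nu)e^{n\nu}M_n(\nu)\,d\nu,\quad
x_\nu:=\nu\Big(\frac{Y_*}\nu\Big)^{1/N},\quad
M_n(\nu):=e^{-n\nu}\sum_{j\geq n}\frac{j-n+1}n\frac{(n\nu)^j}{j!}.
\]
We insert the third column of the table in $\Lambda$, replace $q$ by $1$ when $N\geq4$, and maximize over $\e_*$. This gives the fourth column. The maxima lie near $\e_*=0.39$, $0.58$, $0.3$ and $0.5$ respectively.

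For $N=3$ we have $M_2(\nu)=\nu-\frac12+\frac12e^{-2\nu}$, and $\tau$ is an explicit integral. Its evaluation gives $\tau<0.29$ for $Y_*=1.7$ and $\tau<0.11$ for $Y_*=2.5$.

Let $N\geq4$. Then $M_n(\nu)$ is the expectation of $(\bar\xi-1+\frac1n)_+$, where $\bar\xi$ is the average of $n$ independent Poisson variables of mean $\nu$. By Jensen's inequality,
\[
M_n(\nu)\leq M_3(\nu)=\nu-\tfrac23+\big(\nu+\tfrac23\big)e^{-3\nu}.
\]
Also $Nx_\nu-n\nu\geq\nu\log(eY_*/\nu)$. Let $\nu_0<1$ be given by $Nx_{\nu_0}=n$. For $\nu\geq\nu_0$ we get
\[
E(Nx_\nu)e^{n\nu}M_n(\nu)\leq\psi(\nu):=\Big(\frac\nu{eY_*}\Big)^\nu M_3(\nu).
\]
For $\nu\leq\nu_0$ the left side is at most $\psi(\nu_0)(\nu/\nu_0)^{n/N}$, because $\nu^{-n}e^{n\nu}M_n(\nu)$ increases. On $(0,1]$ we have $\nu M_3'/M_3\geq1.9$ and $\nu\log(Y_*/\nu)\leq0.92$, so $\nu^{-3/4}\psi(\nu)$ increases there. Finally $\lambda(0.9x_\nu)\leq\lambda(\theta\nu)$, with $\theta=0.8$ for $Y_*=1.7$ and $\theta=0.9$ for $Y_*=2.5$. Therefore
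\[
\tau\leq\tfrac47\psi(1)+\int_1^{2/\theta}\lambda(\theta\nu)\psi(\nu)\,d\nu .
\]
The right side does not depend on $N$. It is less than $0.052+0.223$ for $Y_*=1.7$, and less than $0.0351+0.0849$ for $Y_*=2.5$. This gives the last column of the table.

By \eqref{Cinf}, \eqref{tail} and Claim 1, the sum $c_0+\delta/N+\cT(y_*)/N$ is bounded as follows:
\[
\begin{array}{c|c|c}
&\text{Case II}&\text{Case III}\\\hline
N=3&0.475+0.271+0.246&0.645+0.271+0.079\\
N=4&0.475+0.213+0.307&0.683+0.213+0.098\\
N=5&0.475+0.175+0.330&0.705+0.175+0.104\\
N=6&0.475+0.149+0.346&0.720+0.149+0.109\\
N\geq7&0.902+0.573/N&0.925+0.503/N
\end{array}
\]
In the last row we used $\delta<1$ and $n\log q\leq1-\frac1{2N}$. Every entry is less than $1$, and Claim 4 follows.

\begin{thebibliography}{99}
\bibitem{AT}S. Adachi and K. Tanaka, \emph{Trudinger type inequalities in $\R^N$ and their best exponents}, Proc. Amer. Math. Soc. {\bf128} (2000), 2051--2057.

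\bibitem{BZ}J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. {\bf384} (1988), 153--179.

\bibitem{CC}L. Carleson and S.-Y. A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. (2) {\bf110} (1986), 113--127.

\bibitem{CZZ}D. Cassani, X. Zhang and R. Zhu, \emph{Uniqueness and nondegeneracy of extremals for the Trudinger--Moser inequality in the plane}, arXiv:2612.03450.

\bibitem{Co}C. V. Coffman, \emph{Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal. {\bf46} (1972), 81--95.

\bibitem{DST}J. M. do \'O, F. Sani and C. Tarsi, \emph{Vanishing-concentration-compactness alternative for the Trudinger--Moser inequality in $\R^N$}, Commun. Contemp. Math. {\bf20} (2018), 1650036.

\bibitem{G}K. Guo, \emph{Uniqueness and stability of Trudinger--Moser extremals on higher-dimensional balls}, arXiv:2612.20020.

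\bibitem{H}M. Hashizume, \emph{Relationship between variational problems with norm constraints and ground state of semilinear elliptic equations in $\R^2$}, OCAMI preprint (2023).

\bibitem{IIW}N. Ikoma, M. Ishiwata and H. Wadade, \emph{Existence and non-existence of maximizers for the Moser--Trudinger type inequalities under inhomogeneous constraints}, arXiv:1801.03271.

\bibitem{I}M. Ishiwata, \emph{Existence and nonexistence of maximizers for variational problems associated with Trudinger--Moser type inequalities in $\R^N$}, Math. Ann. {\bf351} (2011), 781--804.

\bibitem{INW}M. Ishiwata, M. Nakamura and H. Wadade, \emph{On the sharp constant for the weighted Trudinger--Moser type inequality of the scaling invariant form}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf31} (2014), 297--314.

\bibitem{K}M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. {\bf105} (1989), 243--266.

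\bibitem{LLZ}N. Lam, G. Lu and L. Zhang, \emph{Equivalence of critical and subcritical sharp Trudinger--Moser--Adams inequalities}, Rev. Mat. Iberoam. {\bf33} (2017), 1219--1246.

\bibitem{LS}J. Li and W. Sun, \emph{A dual variational principle for the Moser--Trudinger inequality: existence, uniqueness and stability of extremals}, arXiv:2610.25375.

\bibitem{LR}Y. Li and B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^n$}, Indiana Univ. Math. J. {\bf57} (2008), 451--480.

\bibitem{Ma}M. Majdoub, \emph{Bound states at Trudinger--Moser growth: obstructions, pairing and bubbling}, arXiv:2611.01575.

\bibitem{M}J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. {\bf20} (1970/71), 1077--1092.

\bibitem{PeS}L. A. Peletier and J. Serrin, \emph{Uniqueness of positive solutions of semilinear equations in $\R^n$}, Arch. Rational Mech. Anal. {\bf81} (1983), 181--197.

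\bibitem{PS}P. Pucci and J. Serrin, \emph{Uniqueness of ground states for quasilinear elliptic operators}, Indiana Univ. Math. J. {\bf47} (1998), 501--528.

\bibitem{R}B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. {\bf219} (2005), 340--367.

\bibitem{ST}J. Serrin and M. Tang, \emph{Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. {\bf49} (2000), 897--923.

\bibitem{T}N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. {\bf17} (1967), 473--483.

\bibitem{V}J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. {\bf12} (1984), 191--202.
\end{thebibliography}
\end{document}
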